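\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Af}{\mathbb{A}_{f}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\Fit}{Fit}
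\DeclareMathOperator{\Cong}{Cong}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{The Congruence Subgroup Problem\\ for Solvable Minimax Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C(\Gamma)$ be the kernel of $\widehat{\Aut(\Gamma)}\to\Aut(\hat\Gamma)$. Ben-Ezra and Lubotzky proved that for a finitely generated nilpotent group $\Gamma$, this kernel is determined by the action on the torsion free abelianization of $\Gamma$.

We extend their theorem to all residually finite virtually solvable minimax groups. These include the virtually polycyclic groups and the finitely generated residually finite groups of finite rank. The kernel $C(\Gamma)$ is determined by the action on the torsion free abelianization of the Fitting subgroup, which has to be semisimplified when $\Gamma$ is not virtually polycyclic. It coincides with the congruence kernel of $\Out(\Gamma)$, and it is an extension of a product of classical $S$-congruence kernels by an abelian group of finite exponent. Every classical $S$-congruence kernel over a number field occurs. Among classes of finitely generated virtually solvable groups closed under sections and commensurability, the minimax groups form the largest one for which such a reduction holds.
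\end{abstract}

\section{Introduction}

Let $k$ be a number field, $S$ a finite set of places containing the archimedean ones, and $\bH$ a simply connected absolutely almost simple $k$-group. The classical congruence subgroup problem (CSP) is to compute
\[
C^{S}(\bH)=\ker\bigl(\widehat{\bH(\cO_S)}\to\bH(\widehat{\cO_S})\bigr),
\]
where a hat denotes profinite completion. This kernel is trivial for $SL_n(\Z)$ with $n\geq3$ and for $SL_2(\Z[1/p])$, and it is free profinite of countable rank for $SL_2(\Z)$. See \cite{PrR} for a survey.

The problem has a version for automorphism groups. Let $\Gamma$ have finitely many subgroups of each finite index, and let $G\leq\Aut(\Gamma)$. The subgroups $G(M)=\ker(G\to\Aut(\Gamma/M))$, with $M$ characteristic of finite index, define the \emph{congruence topology} on $G$. The same construction applies to $\Out(\Gamma)$. Put
\begin{gather*}
C(G,\Gamma)=\ker(\hat G\to\Aut(\hat\Gamma)),\qquad C(\Gamma)=C(\Aut(\Gamma),\Gamma),\\
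C_{out}(\Gamma)=\ker(\widehat{\Out(\Gamma)}\to\Out(\hat\Gamma)).
\end{gather*}

Ben-Ezra and Lubotzky \cite{BL} proved that if $\Gamma$ is finitely generated nilpotent, then $C(\Gamma)$ is the congruence kernel of the arithmetic group induced by $\Aut(\Gamma)$ on $\Gamma^{ab}/tor$. Klukowski \cite{Kl} gave an elementary proof that for such $\Gamma$, a subgroup of $\Out(\Gamma)$ inherits the congruence subgroup property from its action on $\Gamma^{ab}$. Free metabelian groups behave differently \cite{BL2,Be}. For virtually polycyclic groups, Baues and Grunewald \cite{BaG} showed that $\Out(\Gamma)$ is arithmetic but $\Aut(\Gamma)$ need not be. Der\'e and Pengitore \cite{DP} extended part of that work to solvable groups of finite rank whose Fitting subgroup is $S$-arithmetic.

Our aim is to find how far the theorem of Ben-Ezra and Lubotzky reaches among solvable groups. We call a group \emph{minimax} if it has a finite subnormal series whose factors are finite, infinite cyclic or quasicyclic. Such a group is virtually solvable. Let $\pi(\Gamma)$ be the finite set of primes $p$ for which a quasicyclic $p$-group occurs in the series. It is empty exactly when $\Gamma$ is virtually polycyclic. A finitely generated residually finite group is minimax if and only if it has finite rank, if and only if it has polynomial subgroup growth \cite[Chapter 5]{LS}. We will not assume finite generation.

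Let $\Gamma$ be a residually finite minimax group, and set
\[
\Gamma^{*}=\Fit(\Gamma)^{ab}/tor,\qquad V=\Q\otimes\Gamma^{*}.
\]
Let $0=V_0<\dots<V_r=V$ be the socle series of $V$ as an $\Aut(\Gamma)$-module. Thus $V_i/V_{i-1}$ is the largest semisimple submodule of $V/V_{i-1}$. Define
\[
\Gamma^{\sharp}=\bigoplus_i(\Gamma^{*}\cap V_i)/(\Gamma^{*}\cap V_{i-1}),\qquad V^\sharp=\Q\otimes\Gamma^\sharp .
\]
Write $\Aut^{*}(\Gamma)$ and $\Aut^{\sharp}(\Gamma)$ for the groups induced by $\Aut(\Gamma)$ on $\Gamma^*$ and $\Gamma^\sharp$. Our main result is the following.

\begin{thm}\label{main}
Let $\Gamma$ be a residually finite minimax group. Then the canonical maps
\[
C_{out}(\Gamma)\longleftarrow C(\Gamma)\longrightarrow C(\Aut^{\sharp}(\Gamma),\Gamma^{\sharp})
\]
are isomorphisms. The map $C(\Gamma)\to C(\Aut^{*}(\Gamma),\Gamma^{*})$ is an isomorphism onto a direct factor, whose complement is a nilpotent pro-$\pi(\Gamma)$ group.
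\end{thm}

The complement can be nontrivial, even for a finitely generated metabelian group (Example \ref{ex}). When $\pi(\Gamma)$ is empty it disappears, and the theorem of \cite{BL} holds in its original form.

\begin{cor}\label{poly}
Let $\Gamma$ be virtually polycyclic. Then
\[
C_{out}(\Gamma)\cong C(\Gamma)\cong C(\Aut^{*}(\Gamma),\Gamma^{*}).
\]
For every $G\leq\Aut(\Gamma)$ with image $G^*\leq \Aut^*(\Gamma)$, the map $C(G,\Gamma)\to C(G^*,\Gamma^*)$ is injective. If $G\geq\Inn(\Gamma)$, then $C(G,\Gamma)$ is also the congruence kernel of $G/\Inn(\Gamma)\leq\Out(\Gamma)$.
\end{cor}

We next express $C(\Gamma)$ through the classical kernels. The Zariski closure of $\Aut^\sharp(\Gamma)$ in $GL(V^\sharp)$ is reductive. Let $\bS$ be the commutator subgroup of its identity component, and write the simply connected cover of $\bS$ as
\[
\tilde{\bS}=\prod_i\Res_{k_i/\Q}\bH_i,
\]
with $\bH_i$ absolutely almost simple. The group $\tilde\bS(\Q_p)=\prod_i\prod_{v|p}\bH_i(k_{i,v})$ acts on $\Q\otimes\widehat{\Gamma^\sharp}_p$, where $\widehat{\Gamma^\sharp}_p$ is the pro-$p$ completion. This space is a quotient of $\Q_p\otimes V^\sharp$, and equals it for $p\notin\pi(\Gamma)$. Let $S_i$ consist of the archimedean places of $k_i$ and the finitely many $v$ for which $\bH_i(k_{i,v})$ acts trivially.

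\begin{thm}\label{classical}
\begin{enumerate}
\item For every residually finite minimax group $\Gamma$ there is an exact sequence
\[
1\to\prod_iC^{S_i}(\bH_i)\to C(\Gamma)\to E\to1,
\]
where $E$ is abelian of finite exponent. The group $E$ is finite if and only if $\bS$ is simply connected. If $\bS$ is simply connected and $\Gamma$ is virtually polycyclic, then $E=1$.
\item For all $k$, $S$ and $\bH$ as above, there is a finitely generated torsion free solvable minimax group $\Gamma$ with $C(\Gamma)\cong C^S(\bH)$.
\end{enumerate}
\end{thm}

\begin{rem}
In particular, $C(\Gamma)$ is finite if and only if $\bS$ is simply connected and all the $C^{S_i}(\bH_i)$ are finite. If $\Aut(\Gamma)$ is virtually solvable, then $\bS=1$ and $C(\Gamma)=C_{out}(\Gamma)=1$. We prove nothing new about the kernels $C^S(\bH)$ themselves. By part (2), any further computation of $C(\Gamma)$ for the whole class has to include theirs.
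\end{rem}

The groups $\bH(\cO_S)$ are finitely generated, so the classical kernels are metrizable. The next result therefore shows that the range of Theorem \ref{main} is optimal, in the sense stated in the abstract.

\begin{thm}\label{sharp}
Let $\Gamma$ be a finitely generated virtually solvable group which is not minimax. Then some section of $\Gamma$ is commensurable with a finitely generated metabelian, hence residually finite, group $W$ such that $W^*=0$ and neither $C(W)$ nor $C_{out}(W)$ is metrizable.
\end{thm}

Residual finiteness cannot be dropped from Theorem \ref{main} either (Remark \ref{rf}).

Let us outline the proof. Let $\IA^\sharp(\Gamma)$ be the kernel of $\Aut(\Gamma)\to\Aut^\sharp(\Gamma)$, and let $\Inn^\sharp(\Gamma)$ be the image of $\Inn(\Gamma)$. There is an exact sequence
\[
C(\IA^\sharp(\Gamma),\Gamma)\to C(\Gamma)\to C(\Aut^\sharp(\Gamma),\Gamma^\sharp),
\]
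and Theorem \ref{main} will be deduced from the following statement.

\begin{thm}\label{tech}
Let $\Gamma$ be a residually finite minimax group. Then:
\begin{enumerate}
\item $C(\IA^\sharp(\Gamma),\Gamma)=1$. If $\Gamma$ is virtually polycyclic, then $C(G,\Gamma)=1$ for every $G\leq\IA^\sharp(\Gamma)$.
\item The map $\Aut(\Gamma)\to\Aut^\sharp(\Gamma)$ is open for the congruence topologies.
\item $C(\Inn^\sharp(\Gamma),\Gamma^\sharp)=1$.
\end{enumerate}
\end{thm}

In \cite{BL}, strong approximation is used to show that the automorphisms of $\Gamma$ acting trivially on $\Gamma^*$ are dense among the corresponding automorphisms of $\hat\Gamma$. This makes $\Aut(\Gamma)\to\Aut^*(\Gamma)$ open, which is false for minimax groups by Example \ref{ex}. The difficulty is that $\hat\Gamma$ does not see the $p$-divisible part of $\Gamma$ at $p$.

We study instead the automorphisms acting trivially on $\Gamma/\Fit(\Gamma)$, a subgroup which is also central to \cite{BaG,DP}. We describe it as the group of rational points in a compact open subgroup of a \emph{quotient} of an adelic group. Part (2) then comes from a Levi subgroup, as in the classical reduction of the CSP to semisimple groups (cf.\ \cite{PrR,Cha}). The rest of $\Aut(\Gamma)$ is handled by a theorem of Chevalley.

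In \S\ref{s2} we prove Theorem \ref{tech} when $\Gamma$ has no nontrivial finite normal subgroup. In \S\ref{s3} we remove this assumption and deduce Theorem \ref{main} and Corollary \ref{poly}. Theorem \ref{classical} is proved in \S\ref{s4}, and \S\ref{s5} contains the counterexamples.

\section{The case without finite normal subgroups}\label{s2}

We use the following structure theory (\cite[Chapter 5]{LR}, \cite[Proposition 1.3]{KL}). A minimax group $\Gamma$ is residually finite if and only if it is virtually torsion free. In that case $N=\Fit(\Gamma)$ is nilpotent, and $\Gamma/N$ is finitely generated and virtually abelian.

A minimax group of finite exponent is finite. Hence the subgroups $\Gamma^m=\langle g^m\mid g\in\Gamma\rangle$ form a base for the profinite topology. Each $\Gamma/N^m$ is virtually polycyclic, hence residually finite, so $\Gamma$ induces the full profinite topology on $N$. It follows that the maps $\Aut(\Gamma)\to\Aut^*(\Gamma)\to\Aut^\sharp(\Gamma)$ are continuous for the congruence topologies.

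We start with three general lemmas. Consider a group $G$ with a topology defined by a family of normal subgroups of finite index. Let $\Cong(G)$ be the kernel of the map from $\hat G$ to the completion of $G$. Equivalently, it is the intersection of the closures in $\hat G$ of the open subgroups of $G$. Subgroups are given the induced topology.

\begin{lem}\label{formal}
\begin{enumerate}
\item If $K\leq G$ is open, then $\Cong(K)=\Cong(G)$.
\item If $f:G\to H$ is a continuous epimorphism with kernel $K$, then the sequence $\Cong(K)\to\Cong(G)\to\Cong(H)$ is exact. If $f$ is open, the second map is onto.
\item Let $K\lhd G$ be finitely generated, with $G/K$ virtually polycyclic. If all finite index subgroups containing $K$ are open, then $\Cong(K)\cong\Cong(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear. For any $K\leq G$, the completion of $K$ embeds in that of $G$. So $\Cong(K)$ is the preimage of $\Cong(G)$ in $\hat K$. Exactness in (2) now follows from that of $\hat K\to\hat G\to\hat H$. If $f$ is open, then $\Cong(H)=\bigcap_O\hat f(\overline O)=\hat f(\bigcap_O\overline O)$ by compactness, where $O$ runs over the open subgroups of $G$.

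In (3), $G/K_1$ is residually finite for each characteristic subgroup $K_1$ of finite index in $K$. So $\hat K$ embeds in $\hat G$. The last hypothesis says that $\Cong(G)$ has trivial image in $\widehat{G/K}$, that is, it lies in $\hat K$.
\end{proof}

\begin{lem}\label{chev}
Let $X\leq GL_n(\Z[1/s])$ be diagonalizable over $\overline\Q$. Then $X$ is finitely generated, and each finite index subgroup of $X$ contains the kernel of reduction modulo some $m$ prime to $s$.
\end{lem}

\begin{proof}
The eigenvalues embed $X$ in $Y^n$, where $Y$ is the finitely generated unit group of $\cO_k[1/s]$ for some number field $k$. A finite index subgroup of $X$ contains all elements of $X$ that are $e$-th powers in $Y^n$, for some $e$. Chevalley's theorem \cite{Che} gives $m$ prime to $s$ such that every $y\in Y$ with $y\equiv1\pmod m$ is an $e$-th power in $Y$. If $x\equiv1\pmod m$, the same congruence holds for the eigenvalues of $x$.
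\end{proof}

The third lemma describes the completion of a torsion free nilpotent minimax group. Closely related $p$-adic completions appear in \cite{KL}.

\begin{lem}\label{unip}
Let $\bU$ be a unipotent $\Q$-group and $H\leq\bU(\Q)$ a Zariski dense minimax subgroup. Let $\overline H_p$ be the closure of $H$ in $\bU(\Q_p)$.
\begin{enumerate}
\item $\overline H_p$ is open. It is compact for $p\notin\pi(H)$ and equals $\bU(\Z_p)$ for almost all $p$. The group $H$ is dense in $\prod_p\overline H_p$, and $H=\bU(\Q)\cap\prod_p\overline H_p$.
\item There is a unique normal $\Q_p$-subgroup $\bD_p$ of $\bU$ such that $\bD_p(\Q_p)\leq\overline H_p$ and $\overline H_p/\bD_p(\Q_p)$ is compact.
\item The pro-$p$ completion $\hat H_p$ is $\overline H_p/\bD_p(\Q_p)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A closed subgroup of $\bU(\Q_p)$ which contains $h^n$, with $p\nmid n$, contains $h$. Intersect $H$ with a central series of $\bU$. Each factor has a finitely generated subgroup with $\pi(H)$-torsion quotient. Let $X\leq H$ be generated by lifts of the generators of these subgroups. Induction along the series gives $\overline X_p=\overline H_p$ for $p\notin\pi(H)$.

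The group $X$ is finitely generated and Zariski dense, hence arithmetic. Unipotent groups have the congruence subgroup property and strong approximation \cite{Cha}, \cite[\S7.1]{PR}. So $X$ is dense in the compact open subgroup $\prod_p\overline X_p$ of $\bU(\Af)$, and $X=\bU(\Q)\cap\prod_p\overline X_p$. Thus $H$ is open, hence closed, in $\bU(\Q)$ for the adelic topology.

It remains to identify the closure of $H$ in $\bU(\Af)$. Given $h\in H$ and $p$, choose $n$ prime to $p$ with $h^n\in\overline X_\ell$ for all $\ell\neq p$. The closure contains the adele which is $h^n$ at $p$ and $1$ elsewhere. It therefore contains the one which is $h$ at $p$ and $1$ elsewhere, and so it equals $\prod_p\overline H_p$.

(2) Let $\bD_p$ have maximal dimension among the normal $\Q_p$-subgroups whose points lie in $\overline H_p$. Dividing by it, we get an open subgroup $O$ of a $p$-adic unipotent group $U$, such that $O$ contains no nontrivial normal algebraic subgroup. Suppose that $O$ is not compact. Let $U_j$ be the last term of the lower central series for which $O\cap U_j$ is not compact. The set $\log(O\cap U_j)$ is closed, unbounded and stable under multiplication by $\Z_p$. Rescaling an unbounded sequence and passing to a limit, we find a line $\Q_px$ in it.

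For $g\in O$, the polynomial map $t\mapsto[g,\exp(tx)]$ takes values in the compact group $O\cap U_{j+1}$, so it is constant. Since $O$ is Zariski dense, $\exp(\Q_px)$ is central, a contradiction. Uniqueness holds because a nontrivial unipotent group has a noncompact group of points.

(3) Let $H'\leq H$ have finite index. Then $\overline{H'}_p$ has finite index in $\overline H_p$, so it contains the divisible group $\bD_p(\Q_p)$. By (1) applied to $H'$, the group $H'$ is the preimage of an open subgroup of $\prod_p\overline H_p/\bD_p(\Q_p)$. This product of pro-$p$ groups contains a dense image of $H$, so it is $\hat H$.
\end{proof}

For the rest of the section, $\Gamma$ is a residually finite minimax group with no nontrivial finite normal subgroup. Then $N=\Fit(\Gamma)$ is torsion free. Let $\bN(\Q)$ be its Mal'cev completion and $L$ the Lie algebra of $\bN$. Then $V=L/[L,L]$, and $\Gamma^*$ is the image of $N$ in $V$. An automorphism of a nilpotent Lie algebra is unipotent if it is unipotent on the abelianization. Put
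\[
\pi=\pi(\Gamma),\qquad Q=\Gamma/N,\qquad A=\Aut(\Gamma),\qquad A_0=\ker(A\to\Aut(Q)).
\]
The superscript $\sharp$ denotes images in $\Aut(\Gamma^\sharp)$. Fix $g_1,\dots,g_d\in\Gamma$ whose images $q_1,\dots,q_d$ generate $Q$.

\begin{lem}\label{faithful}
The group $Q$ acts faithfully on $\Gamma^\sharp$. Hence $Q=\Inn^\sharp(\Gamma)$ and $\IA^\sharp(\Gamma)\leq A_0$.
\end{lem}

\begin{proof}
Let $Z$ be the centralizer of $N$ in $\Gamma$, and let $\Gamma_1\geq N$ be a solvable normal subgroup of finite index. Then $N=\Fit(\Gamma_1)$. The Fitting subgroup of a solvable group contains its centralizer, so $Z\cap\Gamma_1=Z(N)$. Thus $Z$ is central-by-finite. By Schur's theorem $[Z,Z]$ is finite, hence trivial. So $Z$ is an abelian normal subgroup, and $Z=Z(N)$.

The kernel $J$ of the action of $\Gamma$ on $\Gamma^\sharp$ acts unipotently on $V$, hence on $L$. So $J/Z(N)$ is nilpotent and $J$ acts unipotently on $Z(N)$. Therefore $J$ is nilpotent, and $J=N$. Finally, the action of $A$ on $Q\lhd A^\sharp$ is conjugation in $A^\sharp$, which gives the last assertion.
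\end{proof}

\begin{prop}\label{top}
We have $C(Q,\Gamma^\sharp)=1$. The group $A/A_0$ is finitely generated and virtually abelian, and every finite index subgroup of $A^\sharp$ containing $A_0^\sharp$ is open.
\end{prop}

\begin{proof}
Choose a characteristic free abelian subgroup $Q_0$ of finite index in $Q$. Let $Q_1$ be its closure in $Q$ for the congruence topology of $A^\sharp$. This topology is Hausdorff, so $Q_1$ is abelian. It is also open in $Q$ and normal in $A^\sharp$. Since $V^\sharp$ is semisimple, Clifford's theorem shows that $Q_1$ is diagonalizable over $\overline\Q$. With $s=\prod_{p\in\pi}p$, the module $\Z[1/s]\otimes\Gamma^\sharp$ is free of finite rank over $\Z[1/s]$. Lemma \ref{chev} gives $\Cong(Q_1)=1$, and hence $C(Q,\Gamma^\sharp)=1$.

Given $n$, we can therefore find $m$ such that every element of $Q$ acting trivially on $\Gamma^\sharp/m\Gamma^\sharp$ lies in $Q_0^n$. If $\alpha\in A^\sharp$ acts trivially on $\Gamma^\sharp/m\Gamma^\sharp$, then so does $q^{-1}\alpha q\alpha^{-1}$ for all $q\in Q$. Hence the subgroup $B_n\leq A^\sharp$ which acts trivially on $Q/Q_0^n$ is open.

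The group $A^\sharp$ permutes the finitely many characters of $Q_0$ occurring in $\overline\Q\otimes V^\sharp$. These separate the elements of $Q_0$, so $A^\sharp$ acts on $Q_0$ through a finite group. By Minkowski's lemma, $B_3$ acts trivially on $Q_0$. It follows that
\[
\alpha\mapsto(q_i^{-1}\alpha q_i\alpha^{-1})_{i}
\]
is a homomorphism from $B_3$ to the direct product of $d$ copies of $Q_0$. Its kernel is $A_0^\sharp$, and it sends $B_{3n}$ to $3n$-th powers. So $A/A_0=A^\sharp/A_0^\sharp$ is finitely generated and virtually abelian, and each of its finite index subgroups contains the image of some $B_{3n}$.
\end{proof}

We turn to $A_0$. Let $\bM=\bN^d\rtimes\Aut(\bN)$, where $\bN^d$ is the direct power. This is a linear algebraic $\Q$-group. The map
\[
\alpha\mapsto\bigl((g_i^{-1}\alpha(g_i))_i,\ \alpha|_N\bigr)
\]
is an injective homomorphism $A_0\to\bM(\Q)$. We identify $A_0$ with its image and let $\bG$ be its Zariski closure.

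\begin{lem}\label{points}
$A_0$ consists of all $((n_i),\phi)\in\bG(\Q)$ with $n_i\in N$ and $\phi(N)=N$.
\end{lem}

\begin{proof}
Let $n_i\in N$ and $\phi\in\Aut(N)$. The assignment $g_i\mapsto g_in_i$ extends $\phi$ to an endomorphism of $\Gamma$ if and only if
\[
g_in_i\,\phi(n)\,n_i^{-1}g_i^{-1}=\phi(g_ing_i^{-1}),\qquad w(g_1n_1,\dots,g_dn_d)=\phi(w(g_1,\dots,g_d))
\]
for all $n\in N$ and all words $w$ with $w(g_1,\dots,g_d)\in N$. Such an endomorphism is bijective on $N$ and trivial on $Q$, so it belongs to $A_0$.

Moving the $g_i$ to the left, we write $w(g_1n_1,\dots,g_dn_d)$ as $w(g_1,\dots,g_d)$ times a product of images of the $n_i^{\pm1}$ under fixed automorphisms of $\bN$. So for each $n$ and $w$, the conditions are polynomial equations on $\bM$. They hold on $A_0$, and hence on $\bG$.
\end{proof}

Let $\bD_p\leq\bN$ be given by Lemma \ref{unip} for $H=N$, and put $\bN_p=\bN/\bD_p$. By uniqueness $\bD_p$ is invariant under $A_0$, hence under $\bG$. We get a $\Q_p$-morphism
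\[
\rho_p:\bG\to\bM_p=\bN_p^d\rtimes\Aut(\bN_p).
\]
Its kernel $\bZ_p$ is trivial for $p\notin\pi$. Define the locally compact group
\[
\mathcal G=\bG(\Af)\Big/\prod_{p}\bZ_p(\Q_p).
\]
Let $\bU$ be the unipotent radical of $\bG$. By Mostow's theorem \cite{Mo}, $\bG=\bU\rtimes\bR$ for a reductive $\Q$-subgroup $\bR$, not necessarily connected. Define $\mathcal U$ and $\mathcal R$ in the same way as $\mathcal G$, using $\bZ_p\cap\bU$ and $\bZ_p\cap\bR$. We shall use the following standard fact \cite[\S3.1]{PR}:
\begin{itemize}
\item[$(*)$] A morphism of algebraic $\Q_p$-groups induces a map on $\Q_p$-points which has closed image and is open onto that image.
\end{itemize}
It shows that $\mathcal U$ and $\mathcal R$ are closed topological subgroups of $\mathcal G$. It also shows that $\mathcal G$ is a closed topological subgroup of the restricted product of the $\bM_p(\Q_p)$.

\begin{prop}\label{adelic}
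There is a compact open subgroup $\cK=\prod_p\cK_p$ of $\mathcal G$ such that $A_0=\bG(\Q)\cap\cK$. The congruence topology of $A_0$ is induced from $\mathcal G$.
\end{prop}

\begin{proof}
By Lemma \ref{unip}, $\hat N_p$ is a compact open subgroup of $\bN_p(\Q_p)$. Let $\mathcal M_p\leq\bM_p(\Q_p)$ consist of the $((n_i),\phi)$ with $n_i\in\hat N_p$ and $\phi(\hat N_p)=\hat N_p$. It is compact and open, and equals $\bM(\Z_p)$ for almost all $p$. Put $\cK=\mathcal G\cap\prod_p\mathcal M_p$. Lemmas \ref{unip}(1) and \ref{points} give $A_0=\bG(\Q)\cap\cK$.

The subgroups $\Gamma^m\cap N$ and $N^m$ define the same topology on $N$, and $A_0$ acts trivially on $Q$. So the kernels of the actions of $A_0$ on the groups $\Gamma/N^m$ form a base for its congruence topology. An element $((n_i),\phi)$ lies in such a kernel exactly when all $n_i$ lie in $N^m$ and $\phi$ is trivial on $N/N^m$. Thus the congruence topology is induced from the profinite group $\hat N^d\rtimes\Aut(\hat N)$. The compact group $\prod_p\mathcal M_p$ maps continuously and injectively to this group, hence homeomorphically onto its image.
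\end{proof}

\begin{lem}\label{levi}
The kernel of the action of $\bG$ on $V^\sharp$ is $\bU$, so $A_0^\sharp$ can be regarded as a subgroup of $\bR(\Q)$. The kernel of the action of $\bR$ on $\Q\otimes\widehat{\Gamma^\sharp}_p$ is $\bZ_p\cap\bR$. The congruence topology of $A_0^\sharp$ is induced from $\mathcal R$.
\end{lem}

\begin{proof}
By Clifford's theorem $V^\sharp$ is semisimple for $A_0$, hence for $\bG$. So $\bU$ acts trivially on it.

The closure of $\Gamma^*$ in $\Q_p\otimes V$ is the image of $\overline N_p$. It contains the image of $\bD_p(\Q_p)$ with compact quotient. By Lemma \ref{unip}, $\Q\otimes\widehat{\Gamma^*}_p$ is therefore the abelianization of $\bN_p(\Q_p)$. The factors of the filtration $\Gamma^*\cap V_i$ are torsion free, so pro-$p$ completion is exact on this filtration. Hence $\Q\otimes\widehat{\Gamma^\sharp}_p$ is the graded space of a $\bG$-invariant filtration of the abelianization of $\bN_p$.

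An element of $\bG$ acting trivially on this graded space acts unipotently on the Lie algebra of $\bN_p$. So its image under $\rho_p$ is unipotent. The kernel of $\bR$ on the graded space thus maps to a normal unipotent subgroup of the reductive group $\rho_p(\bR)$, which must be trivial. So this kernel is $\bZ_p\cap\bR$. Taking $p\notin\pi$, we see that $\bR$ is faithful on $V^\sharp$.

Now $(*)$ shows that $\mathcal R$ is a closed topological subgroup of the restricted product of the groups $GL(\Q\otimes\widehat{\Gamma^\sharp}_p)$. This product contains $\Aut(\widehat{\Gamma^\sharp})$ as a compact open subgroup, and the last assertion follows.
\end{proof}

We can now prove Theorem \ref{tech} for $\Gamma$. Part (3) is contained in Proposition \ref{top}.

\begin{proof}[Proof of part (1)]
By Lemmas \ref{faithful} and \ref{levi} and Proposition \ref{adelic},
\[
K:=\IA^\sharp(\Gamma)=\bU(\Q)\cap\cK.
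\]
This group lies in a unitriangular group over $\Z[1/s]$ for some $s$, so it is minimax. By strong approximation it is dense in the preimage of $\cK$ in $\bU(\Af)$. Hence it is Zariski dense in $\bU$, and the subgroups attached to it by Lemma \ref{unip}(2) are the $\bZ_p\cap\bU$. Lemma \ref{unip}(3) gives $\hat K=\mathcal U\cap\cK$, which is the congruence completion of $K$. So $C(K,\Gamma)=1$.

If $\pi$ is empty, then $K$ is arithmetic, hence finitely generated nilpotent. It then induces the full profinite topology on each of its subgroups.
\end{proof}

\begin{proof}[Proof of part (2)]
Let $O$ be an open normal subgroup of $A$. By Proposition \ref{adelic}, $O\cap A_0\cap\bR(\Q)$ is open in $\bR(\Q)$ for the topology of $\mathcal R$. This group is contained in $(O\cap A_0)^\sharp$. By Lemma \ref{levi}, $(O\cap A_0)^\sharp$ is therefore open in $A_0^\sharp$.

We pass from $A_0$ to $A$ as in \cite[\S2]{Kl}, where the argument is credited to McReynolds. Choose an open normal subgroup $O_1$ of $A^\sharp$ with $O_1\cap A_0^\sharp\leq O^\sharp$. The group $O_2=(O^\sharp\cap O_1)A_0^\sharp$ has finite index, so it is open by Proposition \ref{top}. Then
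\[
O_1\cap O_2=(O^\sharp\cap O_1)(O_1\cap A_0^\sharp)\leq O^\sharp,
\]
and $O^\sharp$ is open.
\end{proof}

\section{The general case}\label{s3}

Let $\Gamma$ be any residually finite minimax group. Being virtually torsion free, it has a largest finite normal subgroup $T$. The results of \S\ref{s2} apply to $\Delta=\Gamma/T$. We compare the two groups by the fiber product argument of \cite[\S3]{BL}.

\begin{lem}\label{fiber}
The map $\Aut(\Gamma)\to\Aut(\Delta)$ restricts to a topological isomorphism between open subgroups. Moreover, $\Gamma^\sharp$ is a finite index subgroup of $\Delta^\sharp$, and $\Aut^\sharp(\Gamma)$ is a subgroup of $\Aut^\sharp(\Delta)$ carrying the induced topology.
\end{lem}

\begin{proof}
Whenever $\Gamma^m\cap T=1$, we have $\Gamma\cong\Delta\times_{\Delta/\Delta^m}\Gamma/\Gamma^m$. The automorphisms of $\Gamma$ that are trivial on $\Gamma/\Gamma^m$ are then exactly the pairs $(\beta,\mathrm{id})$, with $\beta\in\Aut(\Delta)$ trivial on $\Delta/\Delta^m$. Such $m$ are cofinal, which proves the first assertion.

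The centralizer of $T$ in the preimage of $\Fit(\Delta)$ is nilpotent, normal in $\Gamma$, and of finite index in that preimage. Hence $\Fit(\Gamma)\to\Fit(\Delta)$ has finite kernel and an image of finite index. So $\Gamma^*$ is a finite index subgroup of $\Delta^*$.

The socle series of $V$ depends only on the unipotent radical of the Zariski closure of the acting group. Since $\Aut(\Gamma)$ has finite index image in $\Aut(\Delta)$, the two socle series agree. Thus $n\Delta^\sharp\leq\Gamma^\sharp\leq\Delta^\sharp$ for some $n$. An automorphism preserving both groups, and trivial modulo $mn$ on one of them, is trivial modulo $m$ on the other.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tech}]
By Lemma \ref{fiber}, $\IA^\sharp(\Gamma)$ is the preimage of $\IA^\sharp(\Delta)$, and the two groups have an open subgroup in common. Likewise, every $G\leq\IA^\sharp(\Gamma)$ has an open subgroup which is topologically a subgroup of $\IA^\sharp(\Delta)$. So (1) follows from Lemma \ref{formal}(1). Part (2) can be checked on an open subgroup. Part (3) holds because $\Inn^\sharp(\Gamma)=\Inn^\sharp(\Delta)$.
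\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (1) and (2) of Theorem \ref{tech}, with Lemma \ref{formal}(2), show that $C(\Gamma)\to C(\Aut^\sharp(\Gamma),\Gamma^\sharp)$ is an isomorphism.

The map $\Aut(\Gamma)\to\Out(\Gamma)$ is continuous. It is also open, since inner automorphisms of $\Gamma/\Gamma^m$ lift to inner automorphisms of $\Gamma$. So $C(\Gamma)\to C_{out}(\Gamma)$ is onto, and its kernel is the image of $C(\Inn(\Gamma),\Gamma)$. The map from $C(\Inn(\Gamma),\Gamma)$ to $C(\Aut^\sharp(\Gamma),\Gamma^\sharp)$ factors through $C(\Inn^\sharp(\Gamma),\Gamma^\sharp)=1$. Hence that kernel is trivial.

The first isomorphism factors as
\[
C(\Gamma)\to C(\Aut^*(\Gamma),\Gamma^*)\to C(\Aut^\sharp(\Gamma),\Gamma^\sharp).
\]
The image of $C(\Gamma)$ is normal, because $\widehat{\Aut(\Gamma)}\to\widehat{\Aut^*(\Gamma)}$ is onto. So the middle group is $C(\Gamma)\times P$, where $P$ is the kernel of the second map. By Lemma \ref{formal}(2), $P$ is a quotient of $C(U,\Gamma^*)$, where $U=\ker(\Aut^*(\Gamma)\to\Aut^\sharp(\Gamma))$.

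The group $U$ is unitriangular over $\Z[1/s]$, with $s=\prod_{p\in\pi(\Gamma)}p$. So it is nilpotent and minimax, and $\hat U=\prod_p\hat U_p$ acts componentwise on $\prod_p\widehat{\Gamma^*}_p$. For $p\notin\pi(\Gamma)$, Lemma \ref{unip} identifies $\hat U_p$ with the closure of $U$ in $GL(\Q_p\otimes V)$. This closure acts faithfully on the lattice $\widehat{\Gamma^*}_p$. Hence $C(U,\Gamma^*)$, and with it $P$, is a nilpotent pro-$\pi(\Gamma)$ group.
\end{proof}

\begin{proof}[Proof of Corollary \ref{poly}]
The first assertion is the case $\pi(\Gamma)=\emptyset$ of Theorem \ref{main}. For $G\leq\Aut(\Gamma)$, Theorem \ref{tech}(1) and Lemma \ref{formal}(2) show that $C(G,\Gamma)\to C(G^\sharp,\Gamma^\sharp)$ is injective. This map factors through $C(G^*,\Gamma^*)$. If $G\geq\Inn(\Gamma)$, the argument above for $\Out(\Gamma)$ applies unchanged to $G/\Inn(\Gamma)$.
\end{proof}

\section{The classical kernels}\label{s4}

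We prove Theorem \ref{classical}. By Lemma \ref{fiber}, replacing $\Gamma$ by $\Delta$ changes none of $C(\Gamma)$, $\bS$ and $S_i$. So for part (1) we may use the assumptions and notation of \S\ref{s2}.

The Zariski closure of $A_0^\sharp$ is $\bR$. Since $A^\sharp/A_0^\sharp$ is virtually abelian and $\bS$ is connected and perfect, $\bS=[\bR^\circ,\bR^\circ]$. Put
\[
R_0=\bR^\circ(\Q)\cap\cK,\qquad\Lambda=\bS(\Q)\cap\cK .
\]
For $p\notin\pi$, the group $\bR^\circ(\Q_p)$ is open in the $p$-component of $\mathcal R$. So by Lemma \ref{levi}, $R_0$ is an open subgroup of $A_0^\sharp$. In particular it is Zariski dense in $\bR^\circ$, and $\Lambda\geq[R_0,R_0]$ is Zariski dense in $\bS$.

Let $\nu:\tilde\bS\to\bS$ be the covering, and let $\mathcal H$ be the restricted product of the groups $\bH_i(k_{i,v})$ over all $i$ and all $v\notin S_i$. Over $\Q_p$, the almost simple factors of $\tilde\bS$ correspond to the pairs $(i,v)$ with $v|p$. A normal subgroup contains some of these factors, and is finite and central modulo them. By Lemma \ref{levi}, the factors contained in $\nu^{-1}(\bZ_p\cap\bS)$ are those with $v\in S_i$.

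Thus $\nu$ induces a homomorphism $\mathcal H\to\mathcal R$, which is proper by $(*)$. Its kernel is $F=\prod_pF_p$, where each $F_p$ is finite and central, and
\begin{equation}\label{Fp}
F_p=(\ker\nu)(\Q_p)\qquad\text{for }p\notin\pi .
\end{equation}
Let $\tilde\cK\leq\mathcal H$ be the preimage of $\cK$. It is compact and open, and it contains $F$. Let $\tilde\Lambda=\tilde\bS(\Q)\cap\tilde\cK$ be the preimage of $\Lambda$ in $\tilde\bS(\Q)$.

\begin{lem}\label{Lambda}
The subgroup $\nu(\tilde\Lambda)$ is normal and of finite index in $\Lambda$, and $C(\Gamma)\cong\Cong(\Lambda)$.
\end{lem}

\begin{proof}
Conjugation by $\Lambda$ lifts to $\tilde\bS$, which gives normality. We have $\Lambda\leq\bS(\Z[1/s])$ for some $s$. An isogeny sends $S$-arithmetic subgroups to $S$-arithmetic subgroups \cite[Theorem 5.9]{PR}. So $\nu(\tilde\Lambda)=\Lambda\cap\nu(\tilde\bS(\Q))$ has finite index in $\Lambda$. The group $\tilde\Lambda$ is commensurable with $\prod_i\bH_i(\cO_{S_i})$, which is finitely generated \cite[Theorem 5.11]{PR}. Hence $\Lambda$ is finitely generated.

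Embed the torus $\bR^\circ/\bS$ in some $GL_n$. After enlarging $s$, this embeds $R_0/\Lambda$ in $GL_n(\Z[1/s])$, and reduction modulo any $m$ prime to $s$ is continuous on $R_0$. By Lemmas \ref{chev} and \ref{formal}(3), $R_0$ is finitely generated and $\Cong(\Lambda)\cong\Cong(R_0)=\Cong(A_0^\sharp)$.

Now $A_0^\sharp$ is finitely generated as well. Proposition \ref{top} and Lemma \ref{formal}(3) give $\Cong(A_0^\sharp)\cong\Cong(A^\sharp)$. The last group is $C(\Gamma)$, by Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}(1)]
The group $\tilde\Lambda$ is Zariski dense in $\tilde\bS$. So each $\bH_i(\cO_{S_i})$ is infinite, and each $\prod_{v\in S_i}\bH_i(k_{i,v})$ is noncompact. By strong approximation \cite[Theorem 7.12]{PR}, $\tilde\Lambda$ is dense in $\tilde\cK$. For the topology of $\mathcal H$ it has an open subgroup in common with $\prod_i\bH_i(\cO_{S_i})$. We get an exact sequence
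\[
1\to C_1\to\widehat{\tilde\Lambda}\to\tilde\cK\to1,\qquad C_1=\prod_iC^{S_i}(\bH_i).
\]
The kernel of $\nu$ on $\tilde\Lambda$ is the finite group $F_0=F\cap\tilde\Lambda$, and $F_0\cap C_1=1$. So $C_1$ embeds in the open subgroup $\widehat{\tilde\Lambda}/F_0$ of $\hat\Lambda$, and it lies in $\Cong(\Lambda)$. It is normal in $\hat\Lambda$, because $\Lambda$ acts on $\tilde\Lambda$ by homeomorphisms for the topology of $\mathcal H$.

The quotient $X=\hat\Lambda/C_1$ contains $\tilde\cK/F_0$ as an open normal subgroup. The group $E=\Cong(\Lambda)/C_1$ is the kernel of $X\to\mathcal R$. Hence $E$ contains $F/F_0$ with finite index, and $E$ has finite exponent.

We claim that $E$ is central in $X$. Write $e\in E$ as $\lambda^{-1}\kappa$, with $\lambda\in\Lambda$ and $\kappa\in\tilde\cK$ having the same image in $\mathcal R$. Then $\lambda$ and $\kappa$ have the same image in the adjoint group of $\bH_i$ at every $v\notin S_i$. Let $\mu\in\Lambda$. A commutator in $\tilde\bS$ depends only on the images of its entries in the adjoint group. So $c=\mu\lambda\mu^{-1}\lambda^{-1}$ has a canonical lift to $\tilde\Lambda$, and this lift equals $\mu\kappa\mu^{-1}\kappa^{-1}$ in $\mathcal H$. Therefore
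\[
\mu e\mu^{-1}=(c\lambda)^{-1}(c\kappa)=e .
\]
Since $\Lambda$ is dense in $X$, the claim follows.

If $\ker\nu\neq1$, then by (\ref{Fp}) we have $F_p\neq1$ for almost all primes that split completely in a splitting field of $\ker\nu$. So $E$ is infinite. If $\ker\nu=1$, then $\tilde\Lambda=\Lambda$ and $E=F=\prod_{p\in\pi}F_p$. This group is finite, and it is trivial when $\pi$ is empty.
\end{proof}

For the converse we use a theorem of Bryant and Groves \cite{BrG}. Let $V$ be a $\Q$-vector space of finite dimension at least $2$, and let $\mathbf B$ be an algebraic $\Q$-subgroup of $GL(V)$. Then there is a nilpotent Lie algebra $L$ over $\Q$ with $L/[L,L]=V$, such that the algebraic group $\Aut(L)$ induces exactly $\mathbf B$ on $V$.

\begin{proof}[Proof of Theorem \ref{classical}(2)]
If $\bH(\cO_S)$ is finite, take $\Gamma=1$. Otherwise embed $\bH$ in $GL_n$ over $k$, and put $\bH^+=\mathbb G_m\cdot\bH$. Apply the theorem just quoted to $V=k^n$ and $\mathbf B=\Res_{k/\Q}\bH^+$. The kernel of $\Aut(L)\to\mathbf B$ is unipotent, so the reductive group $\mathbf B$ lifts to $\Aut(L)$. Identify $V$ with a $\mathbf B$-invariant complement of $[L,L]$.

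Choose $t\in\cO_k$ with $\cO_S=\cO_k[1/t]$, taking $t=1$ if $S$ has no finite place. View $t$ as a central element of $\mathbf B(\Q)$, and set
\[
N=\langle\exp(\cO_S^n)\rangle\leq\exp(L),\qquad\Gamma=N\rtimes\langle t\rangle .
\]
In a suitable unitriangular representation, $N$ has entries in $\Z[1/s]$ for some $s$, and $N_0=\langle\exp(\cO_k^n)\rangle$ has entries in $\Z$. So $N$ is minimax and $N_0$ is finitely generated. Hence $\Gamma=\langle N_0,t\rangle$ is finitely generated, torsion free, solvable and minimax.

No nontrivial power of $t$ is unipotent on $V$, so $\Fit(\Gamma)=N$ and $\Gamma^*=\cO_S^n$. Automorphisms of $N$ extend to $L$, so $\Aut^*(\Gamma)\leq\bH^+(\cO_S)$. Equality holds, because $\bH^+(\cO_S)$ preserves $\exp(\cO_S^n)$ and commutes with $t$.

By strong approximation, the Zariski closure of $\bH^+(\cO_S)$ contains $\Res_{k/\Q}\bH$. It is therefore reductive, and $\Gamma^\sharp=\Gamma^*$. Theorem \ref{main} gives $C(\Gamma)\cong\Cong(\bH^+(\cO_S))$. Apply Lemmas \ref{chev} and \ref{formal}(3) to the torus $\mathbf B/\Res_{k/\Q}\bH$, as in the proof of Lemma \ref{Lambda}. This identifies the last group with $\Cong(\bH(\cO_S))=C^S(\bH)$.
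\end{proof}

\section{The limiting cases}\label{s5}

We first show that $\Gamma^\sharp$ cannot be replaced by $\Gamma^*$ in the isomorphism of Theorem \ref{main}.

\begin{exa}\label{ex}
Let $M=\Z[1/p]^3$, with basis $v_1,v_2,v_3$, and let $e_{ij}$ be the matrix units. The matrices $x=p(1+e_{12})$ and $z=1+e_{13}$ generate a copy of $\Z^2$. The group $\Gamma=M\rtimes\langle x,z\rangle$ is finitely generated, metabelian, torsion free and minimax. We claim that
\[
C(\Gamma)=1,\qquad C(\Aut^*(\Gamma),\Gamma^*)\cong\Z_p .
\]
We have $\Fit(\Gamma)=M\rtimes\langle z\rangle$ and $\Gamma^*=(M/\Z[1/p]v_1)\oplus\Z z$. The subgroup $M$ is characteristic, being the preimage of the torsion of $\Gamma^{ab}$. The summand $\Z z$ is invariant under $\Aut(\Gamma)$, being the set of $\Gamma$-fixed points in $\Gamma^*$.

The restrictions of automorphisms to $M$ are exactly the $g\in GL_3(\Z[1/p])$ that normalize $\langle x,z\rangle$. Comparing eigenvalues, this condition means
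\[
ge_{13}g^{-1}=\epsilon e_{13},\qquad ge_{12}g^{-1}\in e_{12}+\Z e_{13},\qquad\epsilon=\pm1 .
\]
Such a $g$ has $gv_1=av_1$ for a unit $a$, and the displayed relations determine its action modulo $v_1$. We obtain
\[
\Aut^*(\Gamma)=\left\{a\begin{pmatrix}1&j\\0&\epsilon\end{pmatrix}\oplus(\epsilon)\ \Big|\ a\in\Z[1/p]^\times,\ j\in\Z,\ \epsilon=\pm1\right\}.
\]
This group is solvable, so $C(\Gamma)=1$ by Theorem \ref{classical}. Its open subgroup $\{\epsilon=1\}$ is $\Z[1/p]^\times\times\Z$. The congruence topology there is given by $a\equiv1$ and $j\equiv0$ modulo integers prime to $p$. By Lemma \ref{chev}, the congruence kernel is $\Z_p$.
\end{exa}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Kropholler's theorem \cite{Kr}, a finitely generated virtually solvable group which is not minimax has a section $C_p\wr\Z$ for some prime $p$. Put
\[
W=C_p\wr(\Z\times C_p)=R\rtimes(\langle t\rangle\times\langle c\rangle),\qquad R=\mathbb F_p[t^{\pm1}][\varepsilon]/(\varepsilon^p),\quad c=1+\varepsilon .
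\]
Both $W$ and $C_p\wr\Z$ contain $(C_p)^p\wr\Z$ with index $p$. The Fitting subgroup of $W$ is the torsion group $B=R\rtimes\langle c\rangle$, so $W^*=0$. The subgroup $R$ is characteristic, since it consists of the elements of $B$ whose centralizers in $B$ have finite index.

The group $\Aut(W/R)$ is finite. So the automorphisms acting trivially on $W/R$ form a finite index subgroup $A_1$, which contains $\Inn(W)$. They act on $R$ as module automorphisms, and this gives an epimorphism $A_1\to R^\times$. The map
\[
u(1+f\varepsilon+\cdots)\mapsto f,\qquad u\in\mathbb F_p[t^{\pm1}]^\times,
\]
sends $R^\times$ onto the additive group of $\mathbb F_p[t^{\pm1}]$. The image of $\Inn(W)$ in that group is finite.

Hence $\Aut(W)$ and $\Out(W)$ both have finite index subgroups mapping onto an infinite elementary abelian $p$-group. Each therefore has uncountably many subgroups of finite index, and its profinite completion is not metrizable. Since $W$ is finitely generated, $\Aut(\hat W)$ and $\Out(\hat W)$ are metrizable. An extension of metrizable profinite groups is metrizable, so $C(W)$ and $C_{out}(W)$ are not.
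\end{proof}

\begin{rem}\label{rf}
Let $\Gamma_0$ be P.~Hall's finitely generated solvable minimax group whose center is a quasicyclic $p$-group \cite[Example 1.4]{KL}. Let $z$ be a central element of order $p$, and let $\Gamma=\Gamma_0\times\langle c\rangle$ with $c$ of order $p$. The automorphism which fixes $\Gamma_0$ and sends $c$ to $cz$ acts trivially on $\hat\Gamma$ and on $\Gamma^*$. It acts nontrivially on the finite characteristic subgroup $\langle z,c\rangle$, so it is nontrivial in $\widehat{\Aut(\Gamma)}$. Thus $C(\Gamma)\to C(\Aut^\sharp(\Gamma),\Gamma^\sharp)$ is not injective, and Theorem \ref{main} fails without residual finiteness.
\end{rem}

\end{document}
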